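\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Long-time convergence of saturated aggregation]{A short proof of long-time convergence for nonlocal aggregation equations with saturating mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlocal aggregation; saturating mobility; entropy solutions; doubling of variables; long-time asymptotics}
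\subjclass[2020]{Primary 35B40; Secondary 35L65, 35R09}

\begin{document}

\begin{abstract}
We study a planar aggregation equation whose Lipschitz mobility vanishes at vacuum and at a maximal density. Perugini and Radici recently proved that, for an interaction which is quadratic on the relevant range of distances, entropy solutions converge strongly in $L^1$ to a saturated star-shaped state. We give a short, self-contained proof of their theorem. The main observation is that an averaged $L^1$ modulus of continuity of the solution grows at most by a constant times the time integral of the total mobility, uniformly in the averaging scale. Since that integral is finite, the trajectory is Cauchy in $L^1$. The convergence proof needs no auxiliary evolution, no symmetry, no bounded variation estimate and no compactness theorem. It also applies to uniformly convex interactions.
\end{abstract}

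\maketitle

\section{Introduction}

Aggregation models in which motion stops at a maximal density lead to conservation laws of the form
\begin{equation}\label{eq:main}
\partial_t\rho-\diver\bigl(m(\rho)\nabla W*\rho\bigr)=0
\quad\text{in }(0,\infty)\times\R^2,\qquad \rho(0)=\rho_0 .
\end{equation}
Throughout the paper, the mobility $m:\R\to\R$ is Lipschitz, positive on $(0,R)$ and zero elsewhere, the potential $W$ belongs to $W^{2,\infty}(\R^2)$, and $\rho_0\in L^1(\R^2)$ satisfies $0\le\rho_0\le R$. We call $W$ \emph{attractive} if $W(z)=w(|z|)$ with $w'>0$ on $(0,\infty)$. We write $B_r=B_r(0)$ for the open ball and $\|\cdot\|_p$ for the norm of $L^p(\R^2)$.

A density with values in $\{0,R\}$ carries no flux, and solutions are expected to approach such a state. The difficulty is to exclude finer and finer oscillations as $t\to\infty$, because the standard bound on the total variation grows exponentially in time.

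\subsection{Related Literature}\leavevmode

\smallskip
\noindent\textbf{Entropy solutions and doubling of variables.}
The notion of solution and the doubling technique are due to Kru\v{z}kov \cite{Kr}, and estimates at a fixed mollification scale go back to Kuznetsov \cite{Ku}. For nonlocal equations with nonlinear mobility, see \cite{DFR} in one dimension and \cite{CdC} in several. Double integrals of $|\rho(t,x)-\rho(t,y)|$ against a kernel were used by Colombo, Mercier and Rosini \cite{CMR} to propagate $BV$ bounds. Ben Belgacem and Jabin \cite{BJ} used them to prove compactness, on finite time intervals, for fluxes of the form $m(\rho)V$ with rough $V$. Their work is the closest in technique to ours. In particular, they bound the entropy flux by a sum of two mobilities in the region $|x-y|\ge1$.

\smallskip
\noindent\textbf{Long-time behaviour under saturation.}
For the hyperbolic Keller--Segel model, Perthame and Dalibard \cite{PD} deduced from energy dissipation that solutions approach steady states along subsequences. Convergence of the whole trajectory for \eqref{eq:main} was obtained by Perugini and Radici \cite{PR}, for quadratic interactions, and we know of no other proof. They first show that the \emph{total mobility}
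\[
M(t):=\int_{\R^2}m(\rho(t,x))\,dx
\]
is integrable on $(0,\infty)$, so that the barycentre travels a finite distance. They then construct a semigroup for each frozen centre and use its symmetries to control radial and angular variations. Next they concatenate these semigroups and pass to moving centres through a stability estimate, which yields a uniform $BV$ bound for auxiliary solutions with a saturated core. Finally, they compare $\rho$ with such a solution by $L^1$ contraction.

\subsection{Our contribution}

We show that the integrability of $M$ implies strong convergence directly. One inequality, \eqref{eq:key} below, replaces all the constructions just described. It follows from the doubling of variables by using $|m(r)-m(s)|\le m(r)+m(s)$ at every scale, in place of the Lipschitz bound on $m$. We also obtain confinement from a single test function, without $BV$ traces.

Two ideas are taken from \cite{PR}: the logarithmic moment that controls $M$ \cite[Section~3.4]{PR}, which we condense into one Lyapunov functional, and the dilation argument for stationary sets \cite[Section~5.2]{PR}. Both are proved here in full. No result of \cite{PR} is assumed.

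\subsection{Summary of Main Theorems}

The first statement is the preliminary result \cite[Theorem~1.1]{PR}.

\begin{theorem}[Well-Posedness and Confinement]\label{thm:wp}\leavevmode
\begin{enumerate}
\item[(i)] If $\rho_0\in BV(\R^2)$, then \eqref{eq:main} has exactly one entropy solution, and it belongs to $L^\infty_{\mathrm{loc}}([0,\infty);BV(\R^2))$.
\item[(ii)] If $W$ is attractive and $\rho_0$ has compact support, then every entropy solution is supported, at all times, in the convex hull of $\supp\rho_0$.
\end{enumerate}
\end{theorem}

A measurable set $E$ is \emph{essentially star-shaped} about $a$ if, for each $\lambda\ge1$, we have $E-a\subset\lambda(E-a)$ up to a null set. The main theorem contains \cite[Theorems~1.2 and~1.3]{PR}.

\begin{theorem}[Strong Convergence to Star-Shaped Equilibria]\label{thm:main}
Let $W$ be attractive, with $W(z)=|z|^2/2$ on $B_{2D}$. Let $\rho_0$ have unit mass and $\supp\rho_0\subset B_D$, and let $\rho$ be an entropy solution of \eqref{eq:main}.
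\begin{enumerate}
\item[(i)] \textbf{Convergence.} The solution is supported in $B_D$ at all times, and $\{\rho(t):t\ge0\}$ is relatively compact in $L^1(\R^2)$. As $t\to\infty$, $\rho(t)$ converges in $L^1(\R^2)$, and weakly-$*$ in $L^\infty(\R^2)$, to a stationary entropy solution $R1_E$ with $E\subset B_D$ and $|E|=1/R$.
\item[(ii)] \textbf{Equilibria.} For any measurable $F\subset B_D$ with $|F|=1/R$, the state $R1_F$ is a stationary entropy solution if and only if $F$ is essentially star-shaped about its barycentre.
\item[(iii)] \textbf{Selection.} There are non-circular equilibria, so $E$ need not be a disk. If $\rho_0\in BV(\R^2)$ is radial about a point $a$, then $E$ is the disk with centre $a$ and radius $(\pi R)^{-1/2}$.
\end{enumerate}
\end{theorem}

The method also settles the uniformly convex case of the open problem in \cite[Section~1.5]{PR}.

\begin{theorem}[Uniformly Convex Interactions]\label{thm:convex}
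Theorem~\ref{thm:main}(i) remains true if the quadratic hypothesis is replaced by $D^2W\ge\kappa I$ a.e.\ in $B_{2D}$, for some $\kappa>0$.
\end{theorem}

\subsection{Strategy of the Proof}

Let $Q_\delta(f)$ be the average of $\|f-f(\cdot-z)\|_1$ over translations $z$ of size about $\delta$. Doubling the variables gives
\[
\frac{d}{dt}Q_\delta(\rho(t))\le CM(t),\qquad\text{with $C$ independent of $\delta$.}
\]
As $M$ is integrable, hardly any new oscillation is created after a late time $T$, and the single function $\rho(T)$ has little oscillation at small scales. At any fixed scale the solution stops moving, because its flux is integrable in space and time. Hence $\rho(t)$ is Cauchy in $L^1$.

\subsection{Limitations and Open Problems}

We obtain no rate of convergence, and we do not know whether $M$ is integrable for every attractive potential. The results on stationary sets of finite perimeter in \cite[Theorem~1.4]{PR} are independent of the convergence theorem and are not revisited.

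\subsection{Structure of the Paper}

Section~\ref{sec:entropy} contains the doubling inequality and the proof of Theorem~\ref{thm:wp}. Section~\ref{sec:mobility} bounds the total mobility, Section~\ref{sec:convergence} proves convergence, and Section~\ref{sec:geometry} describes the equilibria. Sections~\ref{subsec:wp} and~\ref{subsec:convex} are not needed for Theorem~\ref{thm:main}, except that the radial statement uses uniqueness.

\section{Entropy Solutions and Mass Confinement}\label{sec:entropy}

Spatial integrals are over $\R^2$ unless stated otherwise. We set
\[
L:=\Lip(m),\qquad \Lambda:=\max\{\|\nabla W\|_\infty,\Lip(\nabla W)\}.
\]
If $\|f\|_1\le1$, the field $V=\nabla W*f$ satisfies
\begin{equation}\label{eq:V}
|V|\le\Lambda,\qquad \Lip(V)\le\Lambda,\qquad |\diver V|\le2\Lambda .
\end{equation}

\subsection{Entropy Solutions and Moments}

Put $\sign0=0$ and
\[
H(r,k):=\sign(r-k)\bigl(m(r)-m(k)\bigr)=m(\max\{r,k\})-m(\min\{r,k\}).
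\]
The function $H$ is symmetric and Lipschitz.

\begin{definition}[Entropy solution]\label{def:entropy}
Let $V\in L^\infty_{\mathrm{loc}}([0,\infty);W^{1,\infty}(\R^2;\R^2))$. Let $u\in C([0,\infty);L^1(\R^2))$ be bounded on bounded time intervals, with $0\le u(0)\le R$. We call $u$ an \emph{entropy solution driven by $V$} if, in the sense of distributions on $(0,\infty)\times\R^2$,
\begin{align}
\partial_tu&=\diver\bigl(m(u)V\bigr),\label{eq:weak}\\
\partial_t|u-k|&\le\diver\bigl(H(u,k)V\bigr)+\sign(u-k)\,m(k)\diver V\qquad\text{for all }k\in\R.\label{eq:entropy}
\end{align}
An entropy solution of \eqref{eq:main} is an entropy solution $\rho$ driven by $V=\nabla W*\rho$, with $\rho(0)=\rho_0$.
\end{definition}

This is the notion used in \cite{PR}. The positivity of $m$ on $(0,R)$ plays no role in the present section, where $m\ge0$ suffices.

\begin{lemma}[Bounds and moments]\label{lem:moments}
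An entropy solution $u$ driven by $V$ satisfies $0\le u\le R$. For every bounded Lipschitz function $\phi(t,x)$, the integral $\int u\phi\,dx$ is locally Lipschitz in time, and
\begin{equation}\label{eq:moment}
\frac{d}{dt}\int u\phi\,dx=\int u\,\partial_t\phi\,dx-\int m(u)V\cdot\nabla\phi\,dx\qquad\text{for a.e. }t.
\end{equation}
In particular, mass is conserved.
\end{lemma}

\begin{proof}
By \eqref{eq:weak}, the cases $k=0$ and $k=R$ of \eqref{eq:entropy} read $\partial_t|u|\le\partial_tu$ and $\partial_t|u-R|\le-\partial_tu$. Thus $u_-$ and $(u-R)_+$ are non-increasing in time, and both vanish initially. Since $0\le m(u)\le Lu$, both $u$ and its flux are integrable on $(0,T)\times\R^2$ for every $T$. Hence \eqref{eq:moment} follows from \eqref{eq:weak} by cutting off and mollifying $\phi$.
\end{proof}

\subsection{Doubling of Variables at a Fixed Scale}

For $\delta>0$ we use the probability density
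\[
\omega_\delta(z):=\frac{\delta^2}{\pi(\delta^2+|z|^2)^2}.
\]
Since $|\nabla\omega_\delta|=4|z|(\delta^2+|z|^2)^{-1}\omega_\delta$, we have
\begin{equation}\label{eq:kernel}
|z|\,|\nabla\omega_\delta|\le4\omega_\delta,\qquad \delta\,|\nabla\omega_\delta|\le2\omega_\delta .
\end{equation}
For $f,g\in L^1(\R^2)$, define
\[
Q_\delta(f,g):=\iint|f(x)-g(y)|\,\omega_\delta(x-y)\,dx\,dy,\qquad Q_\delta(f):=Q_\delta(f,f).
\]
Translations are continuous in $L^1$, so $Q_\delta(f)\to0$ as $\delta\to0$.

\begin{lemma}[Doubling inequality]\label{lem:doubling}
Let $u$ and $v$ be entropy solutions driven by $U$ and $V$. For $0\le s\le t$,
\begin{align*}
Q_\delta(u(t),v(t))-Q_\delta(u(s),v(s))\le\int_s^t\!\!\iint\Bigl[&|m(u)-m(v)|\,|U-V|\,|\nabla\omega_\delta|\\
&+|m(v)\diver U-m(u)\diver V|\,\omega_\delta\Bigr]dx\,dy\,d\tau,
\end{align*}
where $u,U$ are evaluated at $(\tau,x)$, $v,V$ at $(\tau,y)$, and the kernel at $x-y$.
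\end{lemma}

\begin{proof}
This is Kru\v{z}kov's argument \cite{Kr}, without the limit $\delta\to0$. Take $k=v(\sigma,y)$ in \eqref{eq:entropy} for $u(\tau,x)$, take $k=u(\tau,x)$ in \eqref{eq:entropy} for $v(\sigma,y)$, and add. With $H=H(u,v)$, we obtain
\[
(\partial_\tau+\partial_\sigma)|u-v|\le\diver_x(HU)+\diver_y(HV)+|m(v)\diver U-m(u)\diver V|
\]
in the sense of distributions in $(\tau,x,\sigma,y)$. Test this against
\[
\theta(\tau)\,\eta_\eps(\tau-\sigma)\,\omega_\delta(x-y)\,\chi(x/n)\,\chi(y/n),
\]
where $0\le\theta\in C_c^\infty(0,\infty)$, $\eta_\eps$ is a standard mollifier, and $0\le\chi\in C_c^\infty(\R^2)$ equals $1$ near the origin. The operator $\partial_\tau+\partial_\sigma$ annihilates $\eta_\eps(\tau-\sigma)$.

All coefficients are locally Lipschitz functions of the locally bounded quantities $u,v,U,V$, $\diver U$, $\diver V$, and time translations are continuous in $L^1_{\mathrm{loc}}$. Letting $\eps\to0$ therefore replaces $\sigma$ by $\tau$. Next let $n\to\infty$. By \eqref{eq:kernel}, the integrands are dominated by a constant times the integrable function $(u(\tau,x)+v(\tau,y))\,\omega_\delta(x-y)$. In the limit, the two divergence terms contribute $-H\,(U-V)\cdot\nabla\omega_\delta$, and $|H|\le|m(u)-m(v)|$. Finally, let $\theta$ approximate $1_{[s,t]}$ and use the continuity of $u$ and $v$ in $L^1$.
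\end{proof}

\begin{lemma}[Time increments]\label{lem:increments}
If $u$ is an entropy solution driven by $V$, then for $0\le s\le t$,
\[
\|u(t)-u(s)\|_1\le Q_\delta(u(t))+Q_\delta(u(s))+\frac2\delta\int_s^t\|m(u)V\|_1\,d\tau .
\]
\end{lemma}

\begin{proof}
We have $\|f-\omega_\delta*f\|_1\le Q_\delta(f)$ for all $f\in L^1$. Applying \eqref{eq:moment} to translates of $\omega_\delta$ gives $\omega_\delta*(u(t)-u(s))=\int_s^t\nabla\omega_\delta*(m(u)V)\,d\tau$. By \eqref{eq:kernel}, $\|\nabla\omega_\delta\|_1\le2/\delta$.
\end{proof}

\subsection{Mass Confinement}

\begin{proof}[Proof of Theorem~\ref{thm:wp}(ii)]
Let $\{x\cdot\nu\le\beta\}$, with $|\nu|=1$, be a half-plane containing $\supp\rho_0$. Set
\[
\phi(x):=\min\{(x\cdot\nu-\beta)_+,1\},\qquad I(t):=\int\rho\phi\,dx .
\]
Since $W$ is attractive, $\nabla W(z)=\gamma(z)z$ with $0\le\gamma\le\Lambda$. If $x\cdot\nu\ge\beta$, then for every $y$,
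\[
-\nu\cdot\nabla W(x-y)=\gamma(x-y)\,(y-x)\cdot\nu\le\Lambda(y\cdot\nu-\beta)_+ .
\]
The left-hand side is also at most $\Lambda$, hence at most $\Lambda\phi(y)$. Integrating against $\rho(t,y)\,dy$ gives $-V\cdot\nabla\phi\le\Lambda I$ almost everywhere. By \eqref{eq:moment}, $I'\le\Lambda MI\le\Lambda L\|\rho_0\|_1I$. As $I(0)=0$, we get $I\equiv0$, so $\rho(t)$ is supported in the half-plane. The convex hull of $\supp\rho_0$ is the intersection of all such half-planes.
\end{proof}

\subsection{Existence and Uniqueness}\label{subsec:wp}

For completeness, we show that Lemma~\ref{lem:doubling} also yields well-posedness. For existence we use Kru\v{z}kov's theorem \cite[Section~4, Theorem~5, together with Theorem~1]{Kr} in the following form. \emph{If the mobility is smooth and supported in $[0,R]$, and the field $V=V(x)$ is bounded with all its derivatives, then every $u_0\in L^1(\R^2)$ with $0\le u_0\le R$ is the initial value of an entropy solution driven by $V$.}

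\begin{proof}[Proof of Theorem~\ref{thm:wp}(i)]
Constants $C$ depend only on $L$, $\Lambda$ and $\|\rho_0\|_1$. Let $u,v$ be driven by $U=\nabla W*f$ and $V=\nabla W*g$, where $u,v,f,g$ have $L^1$ norm at most $\|\rho_0\|_1$ at all times. Then
\begin{gather*}
|U(x)-V(y)|\le C\bigl(|x-y|+\|f-g\|_1\bigr),\\
|\diver U(x)-\diver V(y)|\le C\|f-g(\cdot-x+y)\|_1,\\
|m(v)\diver U-m(u)\diver V|\le C|u-v|+Lu\,|\diver U-\diver V|.
\end{gather*}
Lemma~\ref{lem:doubling} and \eqref{eq:kernel} thus give, in time-integrated form,
\begin{equation}\label{eq:gronwall}
\frac{d}{dt}Q_\delta(u,v)\le C\Bigl(1+\frac{\|f-g\|_1}{\delta}\Bigr)Q_\delta(u,v)+CQ_\delta(f,g).
\end{equation}

\emph{Regularity.} Let $\rho$ be any entropy solution, and take $u=v=f=g=\rho$. Since $\int|z|\omega_\delta\,dz=\pi\delta/2$, Gronwall's lemma gives
\begin{equation}\label{eq:BV}
Q_\delta(\rho(t))\le e^{Ct}Q_\delta(\rho_0)\le2\delta e^{Ct}\TV(\rho_0).
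\end{equation}
From $\int\nabla\omega_\delta=0$ and \eqref{eq:kernel} we get $\|\nabla\omega_\delta*\rho(t)\|_1\le2Q_\delta(\rho(t))/\delta$. Letting $\delta\to0$ yields $\TV(\rho(t))\le4e^{Ct}\TV(\rho_0)$.

\emph{Uniqueness.} Let $u,v$ be two solutions, and fix $T$. By \eqref{eq:BV}, there is $A>0$ with $Q_\delta(u(t))\le A\delta$ for all $t\le T$ and $\delta>0$. Suppose that $u(t_0)=v(t_0)$, and let $N$ be the maximum of $\|u-v\|_1$ on $[t_0,t_0+h]\subset[0,T]$. We have $\|u-v\|_1\le Q_\delta(u)+Q_\delta(u,v)$, so \eqref{eq:gronwall} with $f=u$ and $g=v$ gives
\[
N\le A\delta\bigl(1+e^{Ch(1+N/\delta)}\bigr).
\]
If $N>0$, the choice $\delta=N/(4A)$ yields $4\le1+e^{Ch(1+4A)}$, which is false when $Ch(1+4A)\le1$. Hence $N=0$ for such $h$, and finitely many steps cover $[0,T]$.

\emph{Existence.} Let $m_n$ and $W_n$ be mollifications of $(m-L/n)_+$ and $W$ at scale $1/(2n)$. Then $m_n$ is supported in $[0,R]$, $m_n\to m$ uniformly, and the constants $L$ and $\Lambda$ do not increase. Applying Kru\v{z}kov's theorem on successive intervals of length $1/n$, we obtain an entropy solution $u_n$ with mobility $m_n$ and datum $\rho_0$, driven by
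\[
V_n=\nabla W_n*f_n,\qquad f_n(t):=u_n(\lfloor nt\rfloor/n).
\]
By \eqref{eq:gronwall} and Gronwall's lemma for $\sup_{s\le t}Q_\delta(u_n(s))$, the estimate \eqref{eq:BV} and the resulting $BV$ bound hold for $u_n$, uniformly in $n$. Taking $\phi=\min\{|x|/r,1\}$ in \eqref{eq:moment} gives $\int_{|x|>r}u_n(t)\le\int\rho_0\phi+Ct/r$, which tends to $0$ as $r\to\infty$. So the functions $u_n(t)$ with $t\le T$ lie in a compact subset of $L^1$. They are equicontinuous in time by Lemma~\ref{lem:increments}.

By the Arzel\`a--Ascoli theorem, a subsequence converges to some $\rho$ in $C([0,T];L^1)$ for every $T$. Then $V_n\to\nabla W*\rho$ and $\diver V_n\to\Delta W*\rho$ locally uniformly. Thus \eqref{eq:weak} passes to the limit, and so does \eqref{eq:entropy} whenever $\{\rho=k\}$ is a null set. This leaves out countably many $k$. For each of these, approach $k$ by admissible values from the left and from the right, and average the two limiting inequalities.
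\end{proof}

\section{Integrability of the Total Mobility}\label{sec:mobility}

\subsection{The Quadratic Regime}

\begin{proposition}[Finite total mobility]\label{prop:M}
Under the hypotheses of Theorem~\ref{thm:main}, $\int_0^\infty M(t)\,dt<\infty$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:wp}(ii), $\rho(t)$ is supported in a fixed compact subset of $B_D$. The test functions in \eqref{eq:moment} therefore need only be defined for $x\in B_D$. Let $c(t):=\int x\rho\,dx\in B_D$, and write $z=x-c(t)$. For $x\in B_D$ we have $|z|<2D$ and
\[
V(t,x)=\int(x-y)\rho(t,y)\,dy=z .
\]
Taking $\phi=x_1$ and $\phi=x_2$ in \eqref{eq:moment} shows that $c$ is Lipschitz, with $\dot c=-\int m(\rho)z\,dx$. For smooth $\psi$, the choice $\phi=\psi(x-c(t))$ then gives
\begin{equation}\label{eq:centred}
\frac{d}{dt}\int\rho\,\psi(z)\,dx=-\int m(\rho)\,z\cdot\bigl(\nabla\psi(z)-b(t)\bigr)\,dx,\qquad b(t):=\int\rho\,\nabla\psi(z)\,dx .
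\end{equation}
For $0<\eps\le1$, take
\[
\psi(z):=\tfrac12\log(\eps^2+|z|^2)+\tfrac12K^2|z|^2,\qquad K:=4\pi RD .
\]
Since $\int\rho z\,dx=0$, only the logarithm contributes to $b$, and $|b|\le R\int_{B_{2D}}|z|^{-1}dz=K$. Consequently,
\[
z\cdot\bigl(\nabla\psi(z)-b\bigr)\ge\frac{|z|^2}{\eps^2+|z|^2}+K^2|z|^2-K|z|\ge\frac{|z|^2}{\eps^2+|z|^2}-\frac14 .
\]
The function $\log|z|$ is locally integrable, so $|\int\rho\,\psi(z)\,dx|\le R\int_{B_{2D}}|\psi|\,dz\le C_0$ with $C_0$ independent of $t$ and $\eps$. Integrating \eqref{eq:centred} over $[0,T]$ and letting $\eps\to0$, we obtain $\frac34\int_0^TM\,dt\le2C_0$ for every $T$.
\end{proof}

\subsection{Uniformly Convex Potentials}\label{subsec:convex}

For Theorem~\ref{thm:convex}, we repeat this argument with $V$ in place of $x-c(t)$.

\begin{proposition}[Finite total mobility under uniform convexity]\label{prop:Mconvex}
Under the hypotheses of Theorem~\ref{thm:convex}, $\int_0^\infty M(t)\,dt<\infty$.
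\end{proposition}

\begin{proof}
Again $\rho(t)$ is supported in $B_D$, so $DV\ge\kappa I$ on $B_D$. Applying \eqref{eq:moment} to translates of $W$ and of $\nabla W$ shows that $W*\rho$ and $V$ are Lipschitz in time, with
\[
\partial_t(W*\rho)=\nabla W*\bigl(m(\rho)V\bigr),\qquad |\partial_tV|\le\Lambda\int m(\rho)|V|\,dx .
\]
Since $\nabla W$ is odd, the choice $\phi=W*\rho$ gives $\frac{d}{dt}\int\rho\,(W*\rho)\,dx=-2\int m(\rho)|V|^2dx$. As $W$ is bounded, it follows that
\begin{equation}\label{eq:dissipation}
\int_0^\infty\!\!\int m(\rho)|V|^2\,dx\,dt<\infty .
\end{equation}
For fixed $t$, let $x_*$ minimize $|V|$ over $\overline B_D$. For $x\in B_D$,
\[
\kappa|x-x_*|\le|V(x)-V(x_*)|\le2|V(x)|\le2\Lambda .
\]
Hence $V\ne0$ a.e.\ in $B_D$, and $\int\rho/|V|\,dx\le K:=8\pi RD/\kappa$. Moreover, for $\phi:=\frac12\log(\eps^2+|V|^2)$, the integral $\int\rho\phi\,dx$ is bounded uniformly in $t$ and $\eps\in(0,1]$. By \eqref{eq:moment},
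\[
\frac{d}{dt}\int\rho\phi\,dx\le\int m(\rho)\Bigl(K\Lambda|V|-\frac{\kappa|V|^2}{\eps^2+|V|^2}\Bigr)dx .
\]
Now use $K\Lambda|V|\le\kappa/2+K^2\Lambda^2|V|^2/(2\kappa)$, integrate over $[0,T]$, and let $\eps\to0$. By \eqref{eq:dissipation}, $\frac\kappa2\int_0^TM\,dt$ is bounded independently of $T$.
\end{proof}

\section{Strong \texorpdfstring{$L^1$}{L1} Convergence and Binarity of the Limit}\label{sec:convergence}

In this section $W\in W^{2,\infty}(\R^2)$ is arbitrary, and $\rho$ is an entropy solution of \eqref{eq:main} with unit mass.

\begin{lemma}[Oscillations are controlled by the total mobility]\label{lem:key}
For all $\delta>0$ and $0\le T\le t$,
\begin{equation}\label{eq:key}
Q_\delta(\rho(t))\le Q_\delta(\rho(T))+12\Lambda\int_T^tM(\tau)\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:doubling} with $u=v=\rho$. By \eqref{eq:V} and \eqref{eq:kernel}, we have $|V(x)-V(y)|\,|\nabla\omega_\delta(x-y)|\le4\Lambda\omega_\delta(x-y)$ and $|\diver V|\le2\Lambda$. Since $m\ge0$, the integrand is at most
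\[
6\Lambda\bigl(m(\rho(\tau,x))+m(\rho(\tau,y))\bigr)\,\omega_\delta(x-y).
\]
The integral of this expression in $x$ and $y$ is $12\Lambda M(\tau)$.
\end{proof}

\begin{theorem}[Convergence criterion]\label{thm:criterion}
If $\int_0^\infty M\,dt<\infty$, then $\rho(t)$ converges in $L^1(\R^2)$, as $t\to\infty$, to a stationary entropy solution of the form $R1_E$.
\end{theorem}

\begin{proof}
For $T\le s\le t$, Lemmas~\ref{lem:increments} and~\ref{lem:key} give
\[
\|\rho(t)-\rho(s)\|_1\le2Q_\delta(\rho(T))+24\Lambda\int_T^\infty M\,d\tau+\frac{2\Lambda}{\delta}\int_s^\infty M\,d\tau .
\]
Letting $s,t\to\infty$ and then $\delta\to0$, we find
\[
\limsup_{s,t\to\infty}\|\rho(t)-\rho(s)\|_1\le24\Lambda\int_T^\infty M\,d\tau .
\]
Since $T$ is arbitrary, $\rho(t)$ is Cauchy in $L^1$ and has a limit $\rho_\infty$, with $0\le\rho_\infty\le R$.

As $m$ is Lipschitz, $M(t)\to\int m(\rho_\infty)\,dx$. This limit is zero because $M$ is integrable. Since $m>0$ on $(0,R)$, we conclude that $\rho_\infty=R1_E$ for some measurable set $E$. In particular, $\rho_\infty$ satisfies \eqref{eq:weak}.

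The shifted solutions $\rho(n+t)$ converge to $\rho_\infty$ in $L^1$, uniformly in $t\ge0$. Their fields and the divergences of these fields therefore converge uniformly. The only discontinuous expression in \eqref{eq:entropy} is $\sign(\rho-k)m(k)$. It vanishes if $k\notin(0,R)$. If $k\in(0,R)$, it converges in measure, because $\rho_\infty$ does not take the value $k$. Hence $\rho_\infty$ satisfies \eqref{eq:entropy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:convex}]
Confinement is Theorem~\ref{thm:wp}(ii). By Proposition~\ref{prop:M}, respectively Proposition~\ref{prop:Mconvex}, Theorem~\ref{thm:criterion} applies. Confinement and conservation of mass give $E\subset B_D$ and $|E|=1/R$. Weak-$*$ convergence follows from $0\le\rho\le R$. Finally, a continuous path $[0,\infty)\to L^1$ with a limit at infinity has relatively compact range.
\end{proof}

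\section{Geometry of the Equilibria}\label{sec:geometry}

We return to the quadratic regime, and follow the arguments of \cite[Section~5.2]{PR}.

\subsection{Star-Shaped Sets}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $u=R1_F$, $V=\nabla W*u$ and $a=R\int_Fx\,dx$, so that $V=x-a$ on $B_D$. Since $m(u)=0$, equation \eqref{eq:weak} holds, and so does \eqref{eq:entropy} for $k\notin(0,R)$. For $k\in(0,R)$ we have $H(u,k)=-m(k)(2\cdot1_F-1)$, and \eqref{eq:entropy} becomes
\[
m(k)\int(2\cdot1_F-1)\diver(\phi V)\,dx\ge0\qquad\text{for all }0\le\phi\in C_c^\infty(\R^2).
\]
Here $m(k)>0$ and $\int\diver(\phi V)\,dx=0$. Setting $F_0:=F-a$, we see that $u$ is a stationary entropy solution if and only if
\begin{equation}\label{eq:star}
\int_{F_0}\diver\bigl(\phi(z)z\bigr)\,dz\ge0\qquad\text{for all }0\le\phi\in C_c^\infty(\R^2).
\end{equation}
For such $\phi$ and $\lambda>0$, let $G(\lambda):=\int_{\lambda F_0}\phi\,dz=\lambda^2\int_{F_0}\phi(\lambda z)\,dz$. Then
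\[
G'(\lambda)=\lambda\int_{F_0}\diver\bigl(\phi(\lambda z)z\bigr)\,dz .
\]
If \eqref{eq:star} holds, then $G(\lambda)\ge G(1)$ for all $\lambda\ge1$ and all $\phi$. This says that $F_0\subset\lambda F_0$ up to a null set. Conversely, these inclusions imply $G'(1)\ge0$, which is \eqref{eq:star}.
\end{proof}

\subsection{Non-Circular Limits and Radial Selection}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
The support of $\rho_0$ is a compact subset of $B_D$ of area at least $1/R$, so $|B_D|>1/R$. Hence $B_D$ contains a closed non-circular ellipse $F$ of area $1/R$. By (ii), $R1_F$ is a stationary entropy solution. It is also an admissible initial datum in $BV(\R^2)$, and the corresponding trajectory does not converge to a disk.

Now let $\rho_0\in BV(\R^2)$ be radial about $a$. Since $W$ is radial, rotations about $a$ map entropy solutions to entropy solutions. By uniqueness, $\rho(t)$ is radial about $a$, and so is its limit. Thus $1_E(x)=h(|x-a|)$ almost everywhere, and $a$ is the barycentre of $E$. By (i) and (ii), for each $\lambda\ge1$ we have $h(\lambda r)\le h(r)$ for a.e.\ $r>0$. So $h$ is essentially non-increasing, and $E$ is a disk centred at $a$, up to a null set. Its radius is determined by $|E|=1/R$.
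\end{proof}

\end{document}
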